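# Pleijel's theorem for the $p$-Laplacian, for every exponent and every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<\infty$ and $N\ge2$ we prove that there is $\gamma(p,N)<1$ such that every $k$-th variational Dirichlet eigenfunction of the $p$-Laplacian on a bounded Lipschitz domain in $\mathbb R^N$ has at most $(\gamma+o(1))k$ nodal domains. The proof uses neither the value of the Weyl constant nor unique continuation.

## 1. Results

Let $1<p<\infty$ and $N\ge2$. The cogenus (Drábek–Robinson) eigenvalues of a bounded open set $U\subset\mathbb R^N$ are
$$\lambda_k(U)=\inf_h\max_{u\in h(\mathbb S^{k-1})}\frac{\|\nabla u\|_p^p}{\|u\|_p^p},$$
where $h:\mathbb S^{k-1}\to W_0^{1,p}(U)\setminus\{0\}$ is odd and continuous. They obey a Weyl law ([B, Theorem 1.7], building on [F, Ma]): there is $\Theta=\Theta(p,N)\in(0,\infty)$ such that, for every bounded Lipschitz domain $\Omega$,
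$$\#\{k:\lambda_k(\Omega)\le\lambda\}\sim\Theta|\Omega|\lambda^{N/p}\qquad(\lambda\to\infty).\tag{1}$$

Let $\varphi_k$ be any eigenfunction for $\lambda_k(\Omega)$, let $\nu(\varphi_k)$ be its number of nodal domains, and put
$$\mathfrak P(p;\Omega)=\limsup_{k\to\infty}\nu(\varphi_k)/k .$$

**Previous results.** For $p=2$, Pleijel [P] and Bérard–Meyer [BM] proved $\mathfrak P<1$. For general $p$, Drábek and Robinson [DR] proved $\nu(\varphi_k)\le2k-2$ for $k\ge2$. Bobkov [B] proved
$$\mathfrak P(p;\Omega)\le\min\Big\{2,\ \big(\Theta\,|B_1|\,\lambda_1(B_1)^{N/p}\big)^{-1}\Big\}.\tag{2}$$
The constant $\Theta$ is unknown for $p\ne2$. The bounds valid for all $p$ obtained in [B] are $1.102\ldots$, $1.350\ldots$, $1.621\ldots$ for $N=2,3,4$, and $2$ for $N\ge5$. That paper obtains $\mathfrak P<1$ for $p$ near $2$, and for $p$ near $1$ when $N\in\{2,3\}$.

Under unique continuation, [DR] gives $\nu(\varphi_k)\le k$. Mercuri's recent preprints [Me] on planar unique continuation therefore give $\mathfrak P\le1$ when $N=2$. We do not use them.

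**New results.** We replace the $2$ in (2) by a constant below $1$ in all cases. Let $\Pi(\lambda;\Omega)$ be the largest number of disjoint open sets $D\subset\Omega$ with $\lambda_1(D)\le\lambda$. An eigenfunction with eigenvalue at most $\lambda$ has at most $\Pi(\lambda;\Omega)$ nodal domains.

**Theorem 1.** *For every $1<p<\infty$ and $N\ge2$ there is $\gamma=\gamma(p,N)<1$ such that, for every bounded Lipschitz domain $\Omega\subset\mathbb R^N$,*
$$\limsup_{\lambda\to\infty}\frac{\Pi(\lambda;\Omega)}{\Theta|\Omega|\lambda^{N/p}}\le\gamma .$$
*In particular $\mathfrak P(p;\Omega)\le\gamma<1$, and $\nu(\varphi_k)<k$ for all large $k$.*

The Krasnoselskii genus and cohomological index eigenvalues do not exceed $\lambda_k$, so the same bound holds for their eigenfunctions. We do not compute $\gamma$, and we do not claim uniformity in $p$. A separate short argument shows that, for each $p$, the Pleijel constant tends to $0$ with the dimension.

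**Theorem 2.** *If $1<p\le2$, then $\mathfrak P(p;\Omega)\le(4\pi/N)^N|B_1|^{-2}\sim\pi N(2/e)^N$. If $p\ge2$, then $\mathfrak P(p;\Omega)\le C_p/N$, where $C_p$ depends only on $p$.*

**Idea of the proof of Theorem 1.** The ground states of $\nu$ disjoint sets with $\lambda_1\le1$ span a sphere on which the Rayleigh quotient is at most $1$. We show that a subsphere of codimension $o(g)\cdot\text{volume}$ can be deformed down to level $1-cg$. By (1), lowering the level in this way costs a number of dimensions of order $g\cdot\text{volume}$. So $\nu$ must fall short of the Weyl count by a fixed proportion.

To bound the codimension, we take many orthogonal vectors that resist deformation. From them we build functions of small effective volume whose stress tensors are almost divergence free. An inequality of Serre shows that such functions cannot exist.

## 2. Reduction, parameters and tools

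Write $E^r$ for the open $r$-neighbourhood of a set $E$. Constants $c,C>0$ depend only on $p,N$, unless indicated otherwise.

**Proposition 3.** *There are $\kappa,c_0>0$, depending only on $p,N$, with the following property. For arbitrarily small $g>0$ there is $R>0$ such that, whenever a bounded open set $\Omega$ contains $\nu_0$ disjoint open sets with $\lambda_1\le1-g^2$,*
$$\nu_0\le\#\{k:\lambda_k(\Omega^{3R})\le1-c_0g\}+g^{1+\kappa}|\Omega^{3R}| .$$

*Proof of Theorem 1.* Apply the proposition to $t\Omega$, where $t^p=\lambda/(1-g^2)$. If $\Omega_1\supset\overline\Omega$ is a bounded Lipschitz domain, then $(t\Omega)^{3R}\subset t\Omega_1$ for large $t$. Use (1) on $\Omega_1$, and then let $|\Omega_1|\downarrow|\Omega|$. The upper limit in Theorem 1 is at most
$$(1-g^2)^{-N/p}\big[(1-c_0g)^{N/p}+g^{1+\kappa}/\Theta\big],$$
which is less than $1$ for small $g$. ∎

Sections 3–8 prove Proposition 3.

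**Parameters.** Lemmas 5 and 8 below produce numbers $\varepsilon_0\in(0,1/4]$ and $b\ge1$. They depend only on $p,N$, and not on the following choices. Define $\kappa\in(0,1/18]$ by $\frac12-\kappa=\frac1{2+\varepsilon_0}$, and fix an integer $n\ge1$ with
$$\kappa2^n\ge(2b+4)n+8.\tag{3}$$
Let $R$ be any integer that is sufficiently large in terms of $p,N$. Define $L,g,s$ by
$$L=R^{2^n},\qquad g^{-1/2-\kappa}=R^2L,\qquad s=g^{1/2-\kappa}.$$
Then
$$s^{2+\varepsilon_0}=g,\qquad gR^2L=s,\qquad gR^2\sqrt L\le\sqrt g .\tag{4}$$
The last inequality holds because $g^{-1/2}\ge(R^2L)^{3/4}$ and $L\ge R^2$.

**Notation.** Put $V(\xi)=|\xi|^{(p-2)/2}\xi$ for scalars and vectors, and
$$e(v)=|\nabla v|^p+|v|^p,\qquad J(v)=\int\big(|\nabla v|^p-|v|^p\big),$$
$$A(v)=p\,V(\nabla v)\otimes V(\nabla v),\qquad T(v)=A(v)-\big(|\nabla v|^p-|v|^p\big)I .$$

**Tools.** We use the Faber–Krahn inequality, linear interior $W^{2,q}$ regularity [GT, Ch. 9], and the following facts.

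* The elementary inequality $|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta)\ge c|V(\xi)-V(\eta)|^2$.
* Local boundedness [Sn] and $C^{1,\beta}$ regularity [D, T]. Suppose $-\operatorname{div}((\epsilon^2+|\nabla w|^2)^{(p-2)/2}\nabla w)=f$ in a ball, with $0\le\epsilon\le1$. Then bounds on $\|w\|_{W^{1,p}}$ and $\|f\|_\infty$ give $C^{1,\beta}$ bounds on smaller balls, uniformly in $\epsilon$.
* Serre's inequality [Se, Theorem 2.3]. If $S$ is a smooth, compactly supported field of symmetric positive semidefinite $2\times2$ matrices on $\mathbb R^2$, then
$$\int\det S\le\tfrac1{4\pi}\|\operatorname{div}S\|_{L^1}^2 .\tag{5}$$

Call $0\le z\in W^{1,p}(\mathbb R^N)$ a *subsolution* if $-\Delta_pz\le z^{p-1}$ weakly in $\mathbb R^N$. A nonnegative first eigenfunction $u$ of a bounded open set with $\lambda_1\le1$, extended by zero, is a subsolution: test with $\phi\min(u/\epsilon,1)$ and let $\epsilon\to0$. So is any nonnegative combination of such functions on disjoint sets.

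Subsolutions satisfy the local bound $\sup_{B_r}z\le C_r\|z\|_{L^p(B_{2r})}$ and Caccioppoli's inequality $\int\eta^p|\nabla z|^p\le C\int(\eta^p+|\nabla\eta|^p)z^p$. Testing with $\psi z$, for Lipschitz $\psi\ge0$ of compact support, gives
$$\int\psi\,(|\nabla z|^p-z^p)\le\int|\nabla\psi|\,e(z).\tag{6}$$

## 3. Preparing the family

For a large constant $\Lambda\ge\lambda_1(B_1)$, define the *core* of a bounded open set $D$ by
$$K(D)=\{x\in\mathbb R^N:\lambda_1(D\cap B_1(x))\le\Lambda\},\qquad\lambda_1(\emptyset)=\infty .$$
Call an open set $D\subset\Omega^R$ *admissible* if $\lambda_1(D)\le1$ and $D\subset K(D)^R$.

**Lemma 4.** *Under the hypothesis of Proposition 3, there are disjoint admissible sets $D_1,\dots,D_\nu$, with $\nu\ge\nu_0$, such that:*

*(a) At most $C|\Omega^R|$ pairs $(i,Q)$ have $Q\cap D_i\ne\emptyset$, where $Q$ runs over the grid cubes of side $R$. In particular $\nu\le C|\Omega^R|$.*

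*(b) For every $x\in\Omega^R$, at least $cR^N$ of the cores $K(D_i)$ meet $B_{3R}(x)$.*

*Proof.* Let $D$ be one of the given sets, and let $u\ge0$ be a first eigenfunction with $\|u\|_p=1$. Let $x\notin K(D)$, and let $\eta$ be a cutoff supported in $B_{1/2}(x)$ and equal to $1$ on $B_{1/4}(x)$. The local bound and Caccioppoli's inequality give
$$u(x)\le C\|\eta u\|_p\le C\Lambda^{-1/p}\|\nabla(\eta u)\|_p\le C\Lambda^{-1/p}\sup_{B_1(x)}u\le\tfrac12\sup_{B_1(x)}u .$$
The last inequality fixes $\Lambda$.

By iteration, $u(x)\le C2^{-j}\|u\|_{L^p(B_{j+1}(x))}$ whenever $\operatorname{dist}(x,K(D))\ge j$. Hence the integral of $u^p$ outside $K(D)^{R-2}$ is at most $CR^N2^{-pR}$. Since $g$ is a fixed negative power of $R$, cutting $u$ off shows that $D'=D\cap K(D)^R$ has $\lambda_1(D')\le1$. Also $K(D')=K(D)$, so $D'$ is admissible.

Now take a disjoint admissible family of the largest possible cardinality $\nu$. This is finite by Faber–Krahn, and $\nu\ge\nu_0$.

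If $Q$ meets $D_i$, then $K(D_i)$ has a point within distance $R$ of $Q$. Faber–Krahn gives $|D_i\cap5Q|\ge c$. Summing proves (a).

If $x\in\Omega^R$, then $B_{2R}(x)\cap\Omega^R$ contains a ball of radius $R$. That ball contains $cR^N$ disjoint admissible balls of a fixed radius. By maximality it must meet at least $cR^N$ of the $D_i$, and their cores meet $B_{3R}(x)$. ∎

Fix first eigenfunctions $u_i\ge0$ of $D_i$ with $\|u_i\|_p=1$. Put $i(x)=i$ on $D_i$, and $i(x)=0$ outside $\bigcup D_i$.

## 4. Deforming the sphere

For a unit vector $a\in\mathbb R^\nu$ set
$$v_a=\sum_i\operatorname{sgn}(a_i)|a_i|^{2/p}u_i .$$
Then $\|v_a\|_p=1$, $J(v_a)\le0$, and $V(\nabla v_a)=\sum a_iV(\nabla u_i)$. Let $w_a\in W_0^{1,p}(\Omega^{2R})$ solve
$$-\Delta_pw+|w|^{p-2}w=2|v_a|^{p-2}v_a .$$
The map $a\mapsto w_a$ is odd and continuous, and $\int e(w_a)\le C$. Write $v=v_a$, $w=w_a$ and
$$G=|V(\nabla v)-V(\nabla w)|^2+|V(v)-V(w)|^2 .$$
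By the equation and convexity,
$$\int\big(e(v)-e(w)\big)\ge2p\int|v|^{p-2}v(v-w)+c\int G\ge2\int(|v|^p-|w|^p)+c\int G .$$
Therefore
$$J(w)\le J(v)-c\int G\le-c\int G.\tag{7}$$

Let $\mathcal X$ be the convex set of fields $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ with $|X|\le1$ and $|\nabla X|\le\frac12$. A change of variables and Taylor's formula give, for a fixed constant $C_0$,
$$J\big(w_a\circ(\mathrm{id}+X)^{-1}\big)\le\Psi(a,X):=J(w_a)-\int T(w_a):\nabla X+C_0\int e(w_a)|\nabla X|^2 .$$
The function $\Psi$ is convex in $X$, and continuous and even in $a$.

Call $a$ **stable** if $\Psi(a,X)\ge-g$ for all $X\in\mathcal X$. Choose a maximal orthonormal family $a^1,\dots,a^m$ of stable vectors, possibly empty.

The unit sphere of its orthogonal complement contains no stable vector. A finite even partition of unity on this sphere therefore gives a continuous even choice $X(a)\in\mathcal X$ with $\Psi(a,X(a))<-g$. The map $a\mapsto w_a\circ(\mathrm{id}+X(a))^{-1}$ is odd and continuous into $W_0^{1,p}(\Omega^{3R})$. Its values have $J<-g$ and $L^p$ norm at most $C$. Hence
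$$\#\{k:\lambda_k(\Omega^{3R})\le1-c_0g\}\ge\nu-m.\tag{8}$$
It remains to prove that $m\le g^{1+\kappa}|\Omega^R|$.

We record two properties of a stable vector $a$. Taking $X=0$ and using (7) gives
$$\int G\le Cg.\tag{9}$$
Next, $T(v)$ is quadratic in $(V(\nabla v),V(v))$. Thus $|T(v)-T(w)|\le C(\sqrt{e(v)G}+G)$ and $e(w)\le2e(v)+2G$. Stability, (7) and (9) now give
$$\int T(v):\nabla X\le Cg+C\int e(v)|\nabla X|^2\qquad(X\in\mathcal X).\tag{10}$$
By mollification, (10) also holds for compactly supported Lipschitz fields with the same bounds.

## 5. Stable vectors have small jumps across the partition

The point of the next lemma is that the exponent of $s$ exceeds $2$. Its proof works for every sufficiently small $s>0$.

**Lemma 5.** *There is $\varepsilon_0(p,N)\in(0,1/4]$ such that, for stable $a$, $v=v_a$ and $|h|\le s$,*
$$\int_{\{i(x)\ne i(x+h)\}}\Big(|V(\nabla v)(x+h)-V(\nabla v)(x)|^2+|v(x)|^p\Big)dx\le C(g+s^{2+\varepsilon_0}).$$

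*Proof.* Cover $\Omega^{R+1}$ by unit balls $B_1$ whose concentric balls $B_9\subset\Omega^{2R}$ have bounded overlap. Fix one of them, and divide $v$ and $w=w_a$ by $M=C\big(\int_{B_9}e(v)+e(w)\big)^{1/p}$. Balls with $M=0$ contribute nothing. Since $|v|$ is a subsolution, local regularity allows us to assume
$$\int_{B_9}\big(e(v)+e(w)\big)\le1,\qquad\|v\|_{L^\infty(B_6)}\le1,\qquad\|w\|_{C^{1,\beta}(B_6)}\le1 .$$
Let $\Gamma=\int_{B_2}G$ after this normalization. It suffices to bound the integral over $Z=B_1\cap\{i(x)\neq i(x+h)\}$ by $C(\Gamma+s^{2+\varepsilon_0})$. Indeed, we then multiply by $M^p$ and sum, using $\sum M^p\le C$ and (9).

*Step 1: the right-hand side.* Put $f=-\Delta_pw=2|v|^{p-2}v-|w|^{p-2}w$. Test the inequality for $|v|$, and the equation for $w$, with a cutoff times the truncation at height $\tau$. This gives
$$\int_{B_5\cap\{|v|\le\tau\}}|\nabla v|^p+\int_{B_5\cap\{|w|\le\tau\}}|\nabla w|^p\le C\tau\qquad(0<\tau\le1).\tag{11}$$
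It follows that $\|\nabla f\|_{L^1(B_5)}\le C$. For $p\ge2$ this is immediate. For $p<2$ we have $p(2-p)<1$, so dyadic summation of (11) bounds $\int_{B_5}|v|^{p(p-2)}|\nabla v|^p$, and likewise for $w$.

*Step 2: a weighted second-derivative bound* (of Damascelli–Sciunzi type [DS]). Let $q=\frac p2-\frac14$ and $W=|\nabla w|^{q-1}\nabla w$. We claim that
$$\|\nabla W\|_{L^2(B_2)}\le C.\tag{12}$$
Let $f_\epsilon$ be a mollification of $f$. Solve $-\operatorname{div}(\varrho^{p-2}\nabla w_\epsilon)=f_\epsilon$ in $B_4$ with boundary values $w$, where $\varrho=(\epsilon^2+|\nabla w_\epsilon|^2)^{1/2}$. The solutions are smooth, have uniformly bounded gradients in $B_3$, and converge to $w$ in $C^1_{\rm loc}$.

Differentiate in $x_j$ and test with $\eta^2H(\partial_jw_\epsilon)$. Here $\eta$ is a cutoff between $B_2$ and $B_3$, and $H(t)=t(\epsilon^2+t^2)^{-1/4}$. The linearized coefficient matrix is comparable to $\varrho^{p-2}I$. At $t=\partial_jw_\epsilon$ we have $H'\ge\frac12\varrho^{-1/2}$ and $H^2/H'\le2\varrho^{3/2}$. Young's inequality yields
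$$\int\eta^2\varrho^{p-5/2}|D^2w_\epsilon|^2\le C\int\varrho^{p-1/2}|\nabla\eta|^2+C\int\eta^2\varrho^{1/2}|\nabla f_\epsilon|\le C .$$
The left side controls $\int_{B_2}|\nabla(\varrho^{q-1}\nabla w_\epsilon)|^2$. Letting $\epsilon\to0$ proves (12).

*Step 3: differences of $V(\nabla w)$.* Put $\mathcal D(x)=|V(\nabla w)(x+h)-V(\nabla w)(x)|^2$, and let $\delta=s^{\varepsilon_1}$ with $0<\varepsilon_1\le\beta/2$.

If $|\nabla w(x)|<\delta$, then $|\nabla w(x+h)|\le2\delta$. Since $V(\nabla w)=|W|^{1/(4q)}W$, we get $\mathcal D(x)\le C\delta^{1/2}|W(x+h)-W(x)|^2$. By (12),
$$\int_{B_1\cap\{|\nabla w|<\delta\}}\mathcal D\le C\delta^{1/2}s^2.\tag{13}$$

If $|\nabla w(x)|\ge\delta$, then $|\nabla w|\ge\delta/2$ on the ball of radius $(\delta/2)^{1/\beta}$ about $x$. There $w\in W^{2,2}$ by (12), and
$$\Delta w+(p-2)\frac{D^2w(\nabla w,\nabla w)}{|\nabla w|^2}=-f|\nabla w|^{2-p}.$$
After rescaling to the unit ball, the coefficients are uniformly elliptic and bounded in $C^\beta$. The interior $W^{2,4N}$ estimate and Morrey's inequality give $\mathcal D(x)\le C\delta^{-C}s^{3/2}$. We fix $\varepsilon_1$ so small that
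$$\mathcal D\le Cs^{5/4}\quad\text{on }B_1\cap\{|\nabla w|\ge\delta\}.\tag{14}$$

*Step 4: the set $Z$.* For $x\in Z$ with $i(x)\ne0$, the function $u_{i(x)}$ vanishes at $x+h$. Integrating along the segment gives, for a.e. $x\in Z$,
$$\min(|v(x)|,3s)\le s\int_0^1\big(|\nabla v|\,1_{\{|v|\le3s\}}\big)(x+th)\,dt.\tag{15}$$

On $Z_1=Z\cap\{|v|>3s\}$ this implies $\int_0^1(|\nabla v|-2)_+^p(x+th)\,dt\ge1$. Since $|\nabla w|\le1$, we have $(|\nabla v|-2)_+^p\le CG$. Thus $|Z_1|\le C\Gamma$, and $\int_{Z_1}(\mathcal D+|v|^p)\le C\Gamma$.

On $Z_2=Z\setminus Z_1$, (15) and (11) give $\int_{Z_2}|v|^p\le Cs^{p+1}$. Moreover
$$\delta^p\,|Z_2\cap\{|\nabla w|\ge\delta\}|\le\int_{B_1\cap\{|v|\le3s\}}\big(2|\nabla v|^p+2G\big)\le C(s+\Gamma).$$
Decreasing $\varepsilon_1$ so that $p\varepsilon_1\le1/8$, we obtain from (13) and (14)
$$\int_{Z_2}\mathcal D\le Cs^{2+\varepsilon_1/2}+Cs^{9/8}(s+\Gamma).$$
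Replacing $V(\nabla w)$ by $V(\nabla v)$ costs a constant factor and $C\Gamma$. The lemma follows with $\varepsilon_0=\min(p-1,\frac18,\frac{\varepsilon_1}2)$. ∎

## 6. Clusters with almost divergence-free stress

We group the sets $D_i$ according to the direction of the vector $(a_i^1,\dots,a_i^m)$, as in spectral clustering [LOT]. Write
$$(a_i^1,\dots,a_i^m)=\sqrt{t_i}\,\omega_i,\qquad\omega_i\in\mathbb S^{m-1}.$$
Choose $\omega_i$ arbitrarily if $t_i=0$ or $i=0$. Orthonormality gives
$$\sum_it_i=m,\qquad\sum_it_i(\omega_i\cdot\zeta)^2=1\quad\text{for }|\zeta|=1.$$
Let $d(\omega,\xi)=\min_\pm|\omega\pm\xi|$, and let $\mathcal B(\zeta,\rho)$ denote open balls for $d$. For $\rho\le1$ we have
$$\mathsf t(\zeta,\rho):=\sum_{i:\,\omega_i\in\mathcal B(\zeta,\rho)}t_i\le4.\tag{16}$$

We need cutoffs on the sphere that are, to second order, linear in the squares of the coordinates.

**Lemma 6.** *For each $\rho\in(0,1]$ there are $\rho'\in(0,\rho)$ and $C_\rho$, independent of $m$, with the following property. For every $\zeta\in\mathbb S^{m-1}$ there are even functions $f,\theta^1,\dots,\theta^m$ on $\mathbb S^{m-1}$, vanishing outside $\mathcal B(\zeta,\rho)$, such that $0\le f\le1$, $f=1$ on $\mathcal B(\zeta,\rho')$, $|\theta^\alpha|\le C_\rho$, and*
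$$\Big|f(\omega)-\sum_\alpha\theta^\alpha(\xi)(\omega^\alpha)^2\Big|+\sum_\alpha(\omega^\alpha)^2|\theta^\alpha(\omega)-\theta^\alpha(\xi)|^2\le C_\rho\,d(\omega,\xi)^2\tag{17}$$
*for all unit vectors $\omega,\xi$.*

*Proof.* For small $\tau>0$, take a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[1-\tau,1+\tau]$ and is supported in $[1-2\tau,1+2\tau]$. On $\mathbb R^m$ define
$$F(\omega)=\sum_{\alpha:\,\zeta^\alpha\ne0}(\zeta^\alpha)^2\chi(\omega^\alpha/\zeta^\alpha).$$
Then $1-F(\omega)\le|\omega-\zeta|^2/\tau^2$. Conversely, if $|\omega|=1$ and $F(\omega)\ge1-\tau$, then $\omega\cdot\zeta\ge(1-2\tau)(1-\tau)-\sqrt\tau$. Choose $\tau=\tau(\rho)$ so that this forces $|\omega-\zeta|<\rho$.

Take a smooth $\psi:\mathbb R\to[0,1]$ that is $0$ below $1-\tau$ and $1$ above $1-\tau/2$. Put $f(\omega)=\psi(F(\omega))+\psi(F(-\omega))$. The gradient of $F$ is bounded, and its Hessian is diagonal and bounded. So $|\nabla f|+\|D^2f\|_{\rm op}\le C_\rho$.

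Since $\partial_\alpha F=\omega^\alpha\chi'(t)/t$ at $t=\omega^\alpha/\zeta^\alpha$, we can write $\partial_\alpha f=2\omega^\alpha\vartheta^\alpha$. Here $\vartheta^\alpha$ is even, bounded by $C_\rho$, and taken to be $0$ where $\omega^\alpha=0$. Set
$$\theta^\alpha=\vartheta^\alpha+f-\tfrac12\,\omega\cdot\nabla f .$$

To prove (17), we may assume by evenness that $d(\omega,\xi)=|\omega-\xi|$. For unit vectors,
$$\sum_\alpha\theta^\alpha(\xi)(\omega^\alpha)^2=f(\xi)+\nabla f(\xi)\cdot(\omega-\xi)+\sum_\alpha\vartheta^\alpha(\xi)(\omega^\alpha-\xi^\alpha)^2 .$$
Taylor's formula bounds the first term of (17). For the second, note that $f-\frac12\omega\cdot\nabla f$ is Lipschitz on the unit ball, and that
$$\omega^\alpha\big(\vartheta^\alpha(\omega)-\vartheta^\alpha(\xi)\big)=\tfrac12\big(\partial_\alpha f(\omega)-\partial_\alpha f(\xi)\big)+(\xi^\alpha-\omega^\alpha)\vartheta^\alpha(\xi).\qquad∎$$

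**Lemma 7.** *Suppose $m\ge2\nu L^{-2}$. Then there are finitely many nonnegative combinations $z_k$ of the $u_i$, with each $u_i$ occurring in at most one, such that the measures $\mu_k=e(z_k)\,dx$ satisfy*
$$\mu_k(\mathbb R^N)\le8,\qquad\frac{cm}R\le\sum_k\mu_k(\mathbb R^N)\le2m.\tag{18}$$
*Moreover, for all compactly supported Lipschitz fields $X_k$ with $|X_k|\le L$ and $|\nabla X_k|\le\sqrt L$,*
$$\sum_k\int T(z_k):\nabla X_k\le\frac{Cm}{R^2}.\tag{19}$$

*Proof.* *Choice of the clusters.* Set $\rho_0=1$ and $\rho_{j+1}=(\rho_j/2)'$, in the notation of Lemma 6. The indices with $t_i\ge L^{-2}$ have total weight $\sum t_i\ge m/2$. For each of them there is $j\le2^{n+1}$ with
$$\mathsf t(\omega_i,\rho_j)\le R\,\mathsf t(\omega_i,\rho_{j+1}).$$
Otherwise $\mathsf t(\omega_i,1)>R^{2^{n+1}+1}L^{-2}=R$, contrary to (16). Hence one value of $j$ works for a set of indices of total weight at least $cm$.

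Among the corresponding $\omega_i$, choose a maximal $\rho_j$-separated set $\{\zeta_k\}$. The balls $\mathcal B(\zeta_k,\rho_j/2)$ are disjoint, and
$$\sum_k\mathsf t(\zeta_k,\rho_{j+1})\ge R^{-1}\sum_k\mathsf t(\zeta_k,\rho_j)\ge cm/R .$$
Let $f_k,\theta_k^\alpha$ be given by Lemma 6 for these disjoint balls, and put
$$z_k=\sum_i\big(t_if_k(\omega_i)\big)^{1/p}u_i .$$
Since $1\le\int e(u_i)\le2$, (18) follows. As $j\le2^{n+1}$, the constants from Lemma 6 depend only on $p,N$.

*Slow variation of the direction.* Put $v^\alpha=v_{a^\alpha}$, $\mathbf e=\sum_\alpha e(v^\alpha)$, $\mathbf T=\sum_\alpha T(v^\alpha)$ and $\omega(x)=\omega_{i(x)}$. Then $\int\mathbf e\le2m$, $|\mathbf T|\le C\mathbf e$, and
$$e(v^\alpha)=(\omega^\alpha)^2\mathbf e,\qquad T(v^\alpha)=(\omega^\alpha)^2\mathbf T,\qquad T(z_k)=f_k(\omega)\mathbf T .$$
The $m\times N$ matrix with rows $V(\nabla v^\alpha)(x)$ has the form $\omega(x)\otimes P(x)$, where $|P|^2=\sum_\alpha|\nabla v^\alpha|^p$. Its squared distance from the subspace $\xi\otimes\mathbb R^N$ is at least $\frac12|P(x)|^2d(\omega(x),\xi)^2$. Summing Lemma 5 over $\alpha$ and using (4), we get
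$$\int\mathbf e(x)\,d(\omega(x),\omega(x+h))^2dx\le Cgm\qquad(|h|\le s).$$
Tile $\mathbb R^N$ by cubes $Q$ with $\operatorname{diam}(3Q)=s$. Averaging over $y\in Q$, we find $\xi_Q=\omega(y_Q)$ such that
$$\sum_Q\int_{3Q}\mathbf e\,d(\omega,\xi_Q)^2\le Cgm.\tag{20}$$

*Proof of (19).* This is a commutator argument in the spirit of [CET]. Let $\eta_Q$ be a smooth partition of unity with $\operatorname{supp}\eta_Q\subset3Q$ and $|\nabla\eta_Q|\le C/s$. Put $\tilde X_k=gR^2X_k$. By (4), $|\tilde X_k|\le s$ and $|\nabla\tilde X_k|\le\sqrt g$. Define
$$Y^\alpha=\sum_{k,Q}\theta_k^\alpha(\xi_Q)\,\eta_Q\tilde X_k .$$
Each point of the sphere lies in at most one of the disjoint balls. So in this sum and in the sums below, boundedly many pairs $(k,Q)$ contribute at each $x$. Since $|\nabla(\eta_Q\tilde X_k)|\le C$, we have $|Y^\alpha|+|\nabla Y^\alpha|\le C$.

By (17) and (20),
$$\sum_\alpha\int T(v^\alpha):\nabla Y^\alpha=\sum_{k,Q}\int\Big[\sum_\alpha\theta_k^\alpha(\xi_Q)(\omega^\alpha)^2\Big]\mathbf T:\nabla(\eta_Q\tilde X_k)=\sum_k\int T(z_k):\nabla\tilde X_k+O(gm).$$
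Because $\sum_Q\nabla\eta_Q=0$,
$$\nabla Y^\alpha(x)=\sum_{k,Q}\big(\theta_k^\alpha(\xi_Q)-\theta_k^\alpha(\omega(x))\big)\tilde X_k\otimes\nabla\eta_Q+O(\sqrt g).$$
Thus (17) and (20) also give $\sum_\alpha\int e(v^\alpha)|\nabla Y^\alpha|^2\le Cgm$.

Apply (10) to $v^\alpha$ with a small fixed multiple of $Y^\alpha$, and sum over $\alpha$. We obtain $\sum_k\int T(z_k):\nabla\tilde X_k\le Cgm$, which is (19). ∎

## 7. Balanced functions spread out

In this section $z$ is any nonnegative combination of the $u_i$, and $\mu=e(z)\,dx$. For $0\le j\le n$, let $\mathcal Q_j$ be the grid of cubes of side $r_j=R^{2^j}$. These grids are nested, with $r_0=R$ and $r_n=L$. Write $Q^*=40N\,Q$ for the concentric dilate of a cube.

Call $Q$ **balanced** if, for all Lipschitz fields $X$ supported in $Q^*$,
$$\Big|\int T(z):\nabla X\Big|\le\mu(Q^*)\big(L^{-1}\|X\|_\infty+L^{-1/2}\|\nabla X\|_\infty\big).$$
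Call $Q\in\mathcal Q_0$ **good** if it is balanced and $\mu(Q)\ge R^{-2}\mu(Q^*)$.

For a positive semidefinite matrix $M$ let $\sigma(M)=\operatorname{tr}M-\lambda_{\max}(M)$. This function is homogeneous, monotone and superadditive. Put $A_Q=\int_{Q^*}A(z)$.

The next lemma says that $z$ is not one-dimensional near a good cube.

**Lemma 8.** *There is $b=b(p,N)\ge1$ such that, if $R$ is large and $\sqrt L\ge R^b$, then every good cube satisfies $\sigma(A_Q)\ge R^{-b}\mu(Q^*)$.*

The condition $\sqrt L\ge R^b$ follows from (3).

*Proof.* Suppose the conclusion fails, and normalize $\mu(Q^*)=1$. Call a quantity *negligible* if it is $O(R^{C-cb})$, with constants independent of $b$ and $n$. We take $b$ large enough for the finitely many comparisons below.

Place the origin at a point of $Q\cap\Omega^R$. Use orthogonal coordinates $(t,y)\in\mathbb R\times\mathbb R^{N-1}$, with the $t$-axis along a top eigenvector of $A_Q$. Then
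$$p\int_{Q^*}|\nabla z|^{p-2}|\nabla_yz|^2<R^{-b}.$$
By Hölder's inequality, $\int_{Q^*}|\nabla_yz|^p$ and $\int_{Q^*}|\nabla z|^{p-1}|\nabla_yz|$ are negligible.

Let $\mathcal I=(-4NR,4NR)$ and $\Sigma_l=\{|y|<4lNR\}$. Then $Q\cup B_{3R+1}\subset\mathcal I\times\Sigma_1$ and $\mathcal I\times\Sigma_3\Subset Q^*$. Take a cutoff $\phi(y)$ between $\Sigma_1$ and $\Sigma_2$. Put
$$E(t)=\int\big((p-1)|\nabla z|^p+z^p\big)\phi\,dy,$$
and let $\bar E$ be its mean on $\mathcal I$. Since $Q$ is good, $\bar E\ge cR^{-3}$.

We have $T(z)_{tt}=(p-1)|\nabla z|^p+z^p-p|\nabla z|^{p-2}|\nabla_yz|^2$. Use balance with $X=f(t)\phi(y)\partial_t$, where $f$ vanishes outside $\mathcal I$ and, on $\mathcal I$, $f'$ equals $\operatorname{sgn}(E-\bar E)$ minus its mean. It follows that $\int_{\mathcal I}|E-\bar E|$ is negligible.

Fix $\tau=\tau(p,N)$ with $1/\tau\in\mathbb N$ and $(2\tau)^{-p}>\Lambda$. Divide $\mathcal I$ into $O(R)$ intervals $\mathcal I'$ of length $\tau$. The integral of $E$ over the middle half of each $\mathcal I'$ is at least $cR^{-3}$. Caccioppoli's inequality gives $\int_{\mathcal I'\times\Sigma_3}z^p\ge cR^{-3}$. Hence, with $\epsilon$ negligible,
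$$\int_{\mathcal I'\times\Sigma_3}|\nabla_yz|^p<\epsilon^p\int_{\mathcal I'\times\Sigma_3}z^p .$$
Both sides split as sums over $i$ and integrals over $t$. So there are $i$ and $t\in\mathcal I'$ with
$$\|\nabla_yu_i(t,\cdot)\|_{L^p(\Sigma_3)}<\epsilon\|u_i(t,\cdot)\|_{L^p(\Sigma_3)} .$$
By Poincaré's inequality, the zero set of $u_i(t,\cdot)$ in $\Sigma_3$ has measure at most $(CR\epsilon)^p|\Sigma_3|$. Thus $D_i$ covers the slice $\{t\}\times\Sigma_3$ apart from a set of negligible measure.

We have selected $O(R)$ sets $D_i$, one for each $\mathcal I'$. Let $\mathcal N\subset\Sigma_3$ be the union of the exceptional sets. Its measure is negligible.

Let $D_l$ be an unselected set, $x\in B_{3R}$, and $\varphi\in C_c^\infty(D_l\cap B_1(x))$. For $y\notin\mathcal N$, the function $\varphi(\cdot,y)$ has a zero in every $\mathcal I'$. Use the one-dimensional Poincaré inequality for these $y$, and the Hölder and Sobolev inequalities for $y\in\mathcal N$. This gives
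$$\|\varphi\|_p\le\big(\tau+C|\mathcal N|^c\big)\|\nabla\varphi\|_p\le2\tau\|\nabla\varphi\|_p .$$
Therefore $x\notin K(D_l)$. So only $O(R)$ cores meet $B_{3R}$. Since $N\ge2$, this contradicts Lemma 4(b). ∎

Let $\mu'$ be the restriction of $\mu$ to the union of the good cubes. We now project the stress onto planes, a device also used for Michael–Simon inequalities [DP].

**Lemma 9.** *Let $0\le j<n$, and let $P\in\mathcal Q_{j+1}$ be balanced. Then*
$$\sum_{Q\in\mathcal Q_j,\ Q\subset P}\mu'(Q)^2\le CR^{2b}\,r_j^{-2}\,\mu(P^*)^2 .$$

*Proof.* Write $r=r_j$, so that $P$ has side $r^2\le L$. Let $\phi$ be a cutoff between $2P$ and $3P$ with $|\nabla\phi|\le Cr^{-2}$. Then $\phi=1$ on $Q^*$ for every $Q$ in the sum.

Fix even nonnegative $\chi_0,\tilde\chi_0\in C_c^\infty(\mathbb R^2)$ with $\chi_0=1$ on $[-40N,40N]^2$ and $\tilde\chi_0=1$ on $\operatorname{supp}\chi_0$. Put $\chi=r^{-2}\chi_0(\cdot/r)$ and $\tilde\chi=r^{-2}\tilde\chi_0(\cdot/r)$. For a coordinate projection $\pi:\mathbb R^N\to\mathbb R^2$, define
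$$S(y)=\int\chi(y-\pi x)\phi(x)\,\pi T(z)\pi^\top dx+h(y)I,\qquad h(y)=\frac{C_1}r\int_{P^*}\tilde\chi(y-\pi x)\,d\mu(x).$$
Apply (6) with $\psi(x)=\chi(y-\pi x)\phi(x)$. For a large constant $C_1$ we get
$$S(y)\ge\int\chi(y-\pi x)\phi(x)\,\pi A(z)\pi^\top dx\ge cr^{-2}\sum_{Q\subset P:\ y\in\pi Q}\pi A_Q\pi^\top\ge0 .$$
The determinant is monotone and superadditive on positive semidefinite matrices, so
$$\int\det S\ge cr^{-2}\sum_{Q\subset P}\det(\pi A_Q\pi^\top).\tag{21}$$

Next let $Y\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ with $|Y|\le1$, and put $Z(x)=\pi^\top(\chi*Y)(\pi x)$. Then $|Z|\le C$, $|\nabla Z|\le C/r$, and
$$\int S:\nabla Y=\int T(z):\nabla(\phi Z)-\int T(z):(Z\otimes\nabla\phi)-\int\nabla h\cdot Y .$$
Each term on the right is $O(r^{-2}\mu(P^*))$. For the first term this follows from balance and $r^2\le L$. Thus $\|\operatorname{div}S\|_1\le Cr^{-2}\mu(P^*)$. By (5) and (21),
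$$\sum_{Q\subset P}\det(\pi A_Q\pi^\top)\le Cr^{-2}\mu(P^*)^2 .$$

Sum over the coordinate planes. The sum of the principal $2\times2$ minors of $A_Q$ is at least $\lambda_{\max}(A_Q)\sigma(A_Q)\ge\sigma(A_Q)^2/N$. Finally, the dilates $Q_0^*$ of the good cubes $Q_0\subset Q$ lie in $Q^*$ and have bounded overlap. So Lemma 8 and superadditivity give $\sigma(A_Q)\ge cR^{-b}\mu'(Q)$. ∎

## 8. Proof of Proposition 3

We claim that
$$m\le CR^{(2b+4)n+3}L^{-2}|\Omega^R|.\tag{22}$$
If $m<2\nu L^{-2}$, this follows from Lemma 4(a). Otherwise, apply Section 7 to each function $z_k$ of Lemma 7.

Fix $j$. Each cube $Q\in\mathcal Q_j$ that is unbalanced for $z_k$ admits a field $X$ supported in $Q^*$ with $|X|\le L$, $|\nabla X|\le\sqrt L$ and $\int T(z_k):\nabla X>\mu_k(Q^*)$. Add these fields for each $k$. Bounded overlap and (19) give
$$\sum_k\ \sum_{Q\in\mathcal Q_j\text{ unbalanced for }z_k}\mu_k(Q^*)\le Cm/R^2.\tag{23}$$

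For each $k$, discard the following cubes:

1. all cubes of $\mathcal Q_0$ that are not good;
2. all $P\in\mathcal Q_j$, $1\le j\le n$, that are unbalanced or satisfy $\mu_k'(P)<R^{-2}\mu_k(P^*)$;
3. all $Q\in\mathcal Q_j$, $0\le j<n$, whose parent $P\in\mathcal Q_{j+1}$ is balanced and for which $\mu_k'(Q)>R^{2b+2}r_j^{-2}\mu_k(P^*)$.

After the first step the remaining measure is $\mu_k'$. Summed over $k$, each step removes mass at most $Cm/R^2$. For the first two steps this follows from (23), (18) and bounded overlap. For the third, Lemma 9 shows that the mass removed inside $P$ is at most $CR^{-2}\mu_k(P^*)$. By (18), and because $R$ is large, total mass at least $cm/R$ survives.

Let $Q_0\in\mathcal Q_0$ survive for $z_k$, and let $Q_j\in\mathcal Q_j$ be its ancestors. Then
$$\mu_k'(Q_j)\le R^{2b+4}r_j^{-2}\mu_k'(Q_{j+1})\qquad(0\le j<n).$$
Since $\prod_{j<n}r_j=L/R$ and $\mu_k(\mathbb R^N)\le8$,
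$$\mu_k(Q_0)\le8R^{(2b+4)n+2}L^{-2}.$$
Each $u_i$ occurs in at most one $z_k$. So by Lemma 4(a), at most $C|\Omega^R|$ pairs $(k,Q_0)$ have $\mu_k(Q_0)>0$. Comparing with the surviving mass proves (22).

Finally, $L^{-2}=R^4g^{1+2\kappa}$ and $g^\kappa\le L^{-\kappa}=R^{-\kappa2^n}$. By (3) and (22),
$$m\le CR^{-1}g^{1+\kappa}|\Omega^R|\le g^{1+\kappa}|\Omega^R| .$$
Together with (8) and $\nu\ge\nu_0$, this is the required inequality. Since $g\to0$ as $R\to\infty$, Proposition 3 follows, and with it Theorem 1. ∎

## 9. Proof of Theorem 2

**The case $p\le2$.** We use the power substitution of Lindqvist [Li]. Let $\ell_k$ be the $k$-th Dirichlet eigenvalue of the Laplacian on $\Omega$. Apply the odd map $\phi\mapsto|\phi|^{2/p-1}\phi$ to the $L^2$ unit sphere in the span of the first $k$ Laplace eigenfunctions. Hölder's inequality gives $\lambda_k(\Omega)^{1/p}\le(2/p)\,\ell_k^{1/2}$.

The identity $N\int|u|^p=-p\int|u|^{p-2}u\;x\cdot\nabla u$ gives $\lambda_1(B_1)^{1/p}\ge N/p$. By Faber–Krahn and the classical Weyl law,
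$$\nu(\varphi_k)\,|B_1|\Big(\frac Np\Big)^N\le|\Omega|\lambda_k(\Omega)^{N/p}\le\Big(\frac2p\Big)^N\frac{(2\pi)^N}{|B_1|}\,k\,(1+o(1)).$$
This is the stated bound.

**The case $p\ge2$.** We use trial functions of Payne–Pólya–Weinberger type [PPW]. By Theorem 1 we may assume that $N$ is large in terms of $p$. Let $u\ge0$ be a first eigenfunction of a bounded domain, scaled so that $\lambda_1=1$ and $\|u\|_p=1$.

The matrix $\int u^{p-2}\nabla u\otimes\nabla u$ has trace at most $1$. Its quadratic form is therefore at most $2/N$ on the unit vectors of some subspace of dimension $\lceil N/2\rceil$. For such a unit vector $\xi$, put $f(x)=\xi\cdot x$. Then
$$1=-p\int fu^{p-1}\partial_\xi u\le p\Big(\int f^2u^p\Big)^{1/2}\sqrt{2/N}\le p\,\|fu\|_p\sqrt{2/N}.$$
Hence $E:=\|\nabla(fu)\|_p^p\ge\|fu\|_p^p\ge(N/2p^2)^{p/2}$.

Apply the inequality
$$|\mathbf a+\mathbf b|^p\le|\mathbf a|^p+p|\mathbf a|^{p-2}\mathbf a\cdot\mathbf b+C_p\big(|\mathbf a+\mathbf b|^{p-2}|\mathbf b|^2+|\mathbf b|^p\big)$$
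with $\mathbf a=f\nabla u$ and $\mathbf b=u\xi$. Testing the equation for $u$ with $|f|^pu$ shows that the first two terms integrate to $\|fu\|_p^p$. Therefore
$$E\le\|fu\|_p^p+C_p(E^{1-2/p}+1)\le\|fu\|_p^p+C_pE/N .$$

Thus each nodal domain of $\varphi_k$ supports a space of dimension $\lceil N/2\rceil$ on which the Rayleigh quotient is at most $(1+C_p/N)\lambda_k(\Omega)$. The same bound holds on the direct sum of these spaces. By (1),
$$\mathfrak P(p;\Omega)\le\frac2N\Big(1+\frac{C_p}N\Big)^{N/p}\le\frac{C_p'}N.\qquad∎$$

## References

* [B] V. Bobkov, *On Pleijel-type nodal domain bounds for the $p$-Laplacian*, arXiv:2606.31305.
* [BM] P. Bérard, D. Meyer, *Inégalités isopérimétriques et applications*, Ann. Sci. ENS 15 (1982).
* [CET] P. Constantin, W. E, E. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
* [D] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983).
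* [DP] G. De Philippis, A. Pigati, *Michael–Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds*, arXiv preprint.
* [DR] P. Drábek, S. Robinson, *On the generalization of the Courant nodal domain theorem*, J. Differential Equations 181 (2002).
* [DS] L. Damascelli, B. Sciunzi, *Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations*, J. Differential Equations 206 (2004).
* [F] L. Friedlander, *Asymptotic behaviour of the eigenvalues of the $p$-Laplacian*, Comm. PDE 14 (1989).
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
* [Li] P. Lindqvist, *On non-linear Rayleigh quotients*, Potential Anal. 2 (1993).
* [LOT] J. Lee, S. Oveis Gharan, L. Trevisan, *Multiway spectral partitioning and higher-order Cheeger inequalities*, J. ACM 61 (2014).
* [Ma] L. Mazurowski, *A Weyl law for the $p$-Laplacian*, J. Funct. Anal. 288 (2025).
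* [Me] C. Mercuri, *Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane*, arXiv:2609.34204, and part II, arXiv:2611.06694.
* [P] Å. Pleijel, *Remarks on Courant's nodal line theorem*, Comm. Pure Appl. Math. 9 (1956).
* [PPW] L. Payne, G. Pólya, H. Weinberger, *On the ratio of consecutive eigenvalues*, J. Math. and Phys. 35 (1956).
* [Se] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018); arXiv:1705.00331.
* [Sn] J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964).
* [T] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).
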